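\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{thr}{\hspace*{-1.1mm}}[section]
\newcommand{\bt}{\begin{thr} {\bf Theorem. }}
\newcommand{\bp}{\begin{thr} {\bf Proposition. }}
\newcommand{\blem}{\begin{thr} {\bf Lemma. }}
\newcommand{\bd}{\begin{thr} {\bf Definition. }\rm}
\newcommand{\et}{\end{thr}}
\newcommand{\pr}{\noindent{\bf Proof. }}
\newcommand{\ep}{\hspace*{\fill}$\Box$}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\bet}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\io}{\iota}
\newcommand{\pa}{\partial}
\newcommand{\ti}{\tilde}
\newcommand{\ca}{\mathcal A}
\newcommand{\cc}{\mathcal C}
\newcommand{\cd}{\mathcal D}
\newcommand{\ce}{\mathcal E}
\newcommand{\cg}{\mathcal G}
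\newcommand{\cn}{\mathcal N}
\newcommand{\comp}{\subset\subset}
\newcommand{\clb}{\overline{B}}
\DeclareMathOperator{\supp}{supp}
\begin{document}

\begin{center}
{\bf\Large On the construction of the diffeomorphism\\[1mm]
invariant Colombeau algebra}
\vskip2mm
Claude. Autonomous unpublished manuscript
\end{center}

{\small\noindent
{\sc Abstract.} We give a short, self-contained proof of the theorem of
Farkas, Grosser, Kunzinger and Steinbauer that $\cg^d$ is a diffeomorphism
invariant differential algebra with a canonical embedding of the
distributions. The original definitions are kept. Stability under
differentiation and invariance of the negligible ideal both follow from one
elementary lemma: a derivative with respect to an auxiliary parameter of a
test object obeys the same estimate as a derivative with respect to a space
variable. All estimates concern functions of finitely many real variables.
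}

\section{Introduction}\label{intro}

By a theorem of L.~Schwartz (\cite{Schw}), an associative differential
algebra containing $\cd'(\Om)$, with the usual unit and derivatives, cannot
reproduce the product of continuous functions. J.~F.~Colombeau (\cite{c1},
\cite{c2}) showed that the product of smooth functions can be retained. His
algebras depend on the linear structure of $\R^s$, however, and it took a
long time to make them compatible with changes of coordinates. A proposal of
Colombeau and Meril (\cite{CM}) was corrected by J.~Jel\'\i nek
(\cite{JEL}). Farkas, Grosser, Kunzinger and Steinbauer (\cite{fo}) closed
the remaining gaps and obtained the diffeomorphism invariant algebra
$\cg^d=\ce_M/\cn$. Their main result consists of eight statements
{\bf (T1)}--{\bf (T8)}, collected in Theorem \ref{main} below.

The proof in \cite{fo} has three demanding parts. Stability under
differentiation is deduced from Theorems 17 and 18 of \cite{JEL}, which
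describe $\ce_M$ and $\cn$ by differentials of all orders with respect to
the test function; to handle these differentials, a calculus on certain
non-linear domains is developed in \cite[Section 6]{fo}. Invariance of $\cn$
requires a further description of this ideal (\cite[7.9]{fo}), whose proof
again rests on Jel\'\i nek's Theorem 17. Finally, transformed test objects
are only partially defined, which leads to the extension theory of
\cite[10.1--10.7]{fo}.

The simplest treatment known to us is that of E.~A.~Nigsch (\cite{N}). It
also covers Lie derivatives and manifolds, which we do not discuss. There,
stability under differentiation is proved by polarization, the higher order
chain rule for the differentials of a representative, and a construction of
smoothing kernels with prescribed jets. The tests differ from those of
\cite{fo}, and the resulting algebra is identified with $\cg^d$ by means of
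\cite{JEL2} and \cite[16.8]{ft}. In later variants such as \cite{N2}, bounds
on all differentials are made part of the definition.

We work with the definitions of \cite{fo} and use neither differentials nor
comparison theorems. The idea is to let a test object $\Phi(\eps,x,t)$
depend on an extra variable $t\in\R^d$. Substituting $t=b(\eps)+x_i\la$
gives an ordinary test object and turns $\pa_{x_i}$ into
$\pa_{x_i}+\la\cdot\pa_t$. Comparing coefficients in $\la$, one sees that
the given tests already control all $t$-derivatives (Lemma \ref{key}).
Taking for $t$ a translation yields stability under differentiation. Taking
for $t$ the moments of the test object yields the invariance of $\cn$. The
question of domains is settled by one cut-off function.

Several ingredients have precedents. To let the space variable steer the
test function near a sequence of bad points, and then to isolate one term
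algebraically, is an idea that we attribute to Jel\'\i nek's proof of his
Theorem 17; it also underlies the argument of \cite{N}. Our contribution is
to apply it to an arbitrary family through an affine substitution, so that
no jets have to be computed or matched, and to base the whole construction
on the outcome. The correction of moments in Proposition \ref{avm} is that
of \cite{JEL} and \cite{fo}. Controlling moments through the action on
smooth functions follows \cite{vi} and \cite{N}, and Lemma \ref{cut} is a
counterpart of property (LSK4) in \cite{N}. The arguments for
{\bf (T1)}--{\bf (T3)} and for the sheaf property are the customary ones and
are included for completeness.

Section \ref{notation} fixes the notation, and section \ref{scheme} contains
the definitions and the theorem. Three lemmas on test objects are proved in
section \ref{tests}. The theorem is derived from them in section
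\ref{constr}, and section \ref{sheaves} adds the sheaf property.

\section{Notation and conventions}\label{notation}

The letters $\Om,\ti\Om,V$ stand for open subsets of $\R^s$, and $K\comp\Om$
says that $K$ is a compact subset of $\Om$. We write $I=(0,1]$, $e_i$ for
the $i$-th unit vector and $\clb_r(x)$ for a closed ball. Functions are
complex valued, and $O$-symbols refer to $\eps\to0$. For $q\in\N_0$ put
\[
\ca_q(\Om):=\Big\{\varphi\in\cd(\Om)\ \Big|\ \int\varphi=1,\quad
\int\xi^\bet\varphi(\xi)\,d\xi=0\ \ (1\le|\bet|\le q)\Big\},
\]
and let $T_x\varphi:=\varphi(\,\cdot-x)$,
$S_\eps\varphi:=\eps^{-s}\varphi(\,\cdot\,/\eps)$. Monomials are linearly
independent as functionals on $\cd(\R^s)$. Hence for each $q$ we can fix
$\rho_\bet\in\cd(\R^s)$ with
\begin{equation}\label{dual}
\int\xi^\ga\rho_\bet(\xi)\,d\xi=\delta_{\bet\ga}\qquad(|\bet|,|\ga|\le q).
\end{equation}
In particular $\rho_0\in\ca_q(\R^s)$.

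As in \cite{fo}, a map is called smooth if it takes smooth curves to smooth
curves. Only the following basic facts about this notion are needed (see
\cite{KM}). Continuous affine maps and composites of smooth maps are smooth.
In finite dimensions the notion is the classical one. A map $p\mapsto\om(p)$
from an open subset of $\R^d$ into $\cd(\Om)$ is smooth if and only if
$(p,y)\mapsto\om(p)(y)$ is smooth and, locally in $p$, the supports of the
$\om(p)$ stay in a compact subset of $\Om$. Recall also that a subset of
$\cd(\R^s)$ is bounded if and only if its members are supported in a common
ball and each of their derivatives is uniformly bounded.

\section{Scheme of construction and main theorem}\label{scheme}

We use the labels of \cite{fo} and what is called the J-formalism there. The
C-formalism is obtained by writing $R^C(\varphi,x)=R(T_x\varphi,x)$; all
structures, including smoothness, correspond under this change of notation
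by their definition.

\noindent{\bf (D1)}\quad Let $\ce(\Om):=\cc^\infty(\ca_0(\Om)\times\Om)$.
For $u\in\cd'(\Om)$ and $f\in\cc^\infty(\Om)$ define elements of this
algebra by $(\io u)(\om,x):=\langle u,\om\rangle$ and $(\si f)(\om,x):=f(x)$.

\noindent{\bf (D2)}\quad For $R\in\ce(\Om)$ let
\[
(D_iR)(\om,x):=\frac{d}{dt}\Big|_{t=0}R(T_{te_i}\om,x+te_i);
\]
this is the partial derivative of $R^C$ with respect to $x_i$. If $(\om,x)$
depends smoothly on $p\in\R$, the function being differentiated is smooth in
$(p,t)$ near $\R\times\{0\}$. Hence $D_iR\in\ce(\Om)$. The $D_i$ are
commuting derivations with $D_i\circ\io=\io\circ\pa_i$ and
$D_i\circ\si=\si\circ\pa_i$.

\bd\label{testobj}
A {\em test family of order $q$ on $V$} is a smooth map
\[
\Phi:(0,\eps_0]\times V\times\R^d\to\ca_q(\R^s)\qquad(\eps_0\in I,\ d\in\N_0)
\]
such that each derivative $\pa_x^\al\pa_t^\bet\Phi(\eps,x,t)$ stays bounded
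in $\cd(\R^s)$ when $\eps\in(0,\eps_0]$ and $(x,t)$ ranges over a compact
set. For $d=0$ we speak of a {\em test object} and write $\phi(\eps,x)$. The
test objects of order $q$ on $V$ with $\eps_0=1$ form the space
$\cc_b^\infty(I\times V,\ca_q(\R^s))$.
\et

No bounds are imposed on derivatives with respect to $\eps$. For
$R\in\ce(\Om)$ put
\[
R[\Phi](\eps,x,t):=R(T_xS_\eps\Phi(\eps,x,t),x).
\]
Let $(x,t)$ range over a relatively compact open subset $W$ of
$(V\cap\Om)\times\R^d$. Then $T_xS_\eps\Phi(\eps,x,t)$ is supported in
$\clb_{r\eps}(x)$ for a fixed $r$, hence in a fixed compact subset of $\Om$
once $\eps$ is small. So $R[\Phi]$ is an ordinary smooth function on
$(0,\eta)\times W$ for some $\eta>0$. All formulas involving $R[\Phi]$ are
meant on such sets.

For $K\comp\Om$, $\al\in\N_0^s$, $q\in\N_0$ and $\nu\in\R$ we say that $R$
{\em passes the test} $(K,\al,q,\nu)$ if
\begin{equation}\label{test}
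\sup_{x\in K}|\pa_x^\al R[\phi](\eps,x)|=O(\eps^\nu)
\qquad\mbox{for all }\phi\in\cc_b^\infty(I\times\Om,\ca_q(\R^s)).
\end{equation}
This property persists when $q$ is increased or $\nu$ is decreased.

\noindent{\bf (D3)}\quad $R$ is {\em moderate}, $R\in\ce_M(\Om)$, if for all
$K,\al$ there is $N\in\N$ such that $R$ passes $(K,\al,0,-N)$.

\noindent{\bf (D4)}\quad $R$ is {\em negligible}, $R\in\cn(\Om)$, if it is
moderate and for all $K,\al$ and $n\in\N$ there is $q\in\N$ such that $R$
passes $(K,\al,q,n)$.

\noindent{\bf (D5)}\quad A diffeomorphism $\mu:\ti\Om\to\Om$ induces the
continuous linear map $\mu_*:\cd(\ti\Om)\to\cd(\Om)$,
$\mu_*\om:=(\om\circ\mu^{-1})\,|\det D\mu^{-1}|$. It preserves integrals,
and its transpose is the pullback $\mu^*$ of distributions. Thus
\[
(\hat\mu R)(\om,\ti x):=R(\mu_*\om,\mu\ti x)
\]
defines an algebra homomorphism $\hat\mu:\ce(\Om)\to\ce(\ti\Om)$, and
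\begin{equation}\label{functor}
\hat\mu\circ\io=\io\circ\mu^*,\qquad\hat\mu\circ\si=\si\circ\mu^*,\qquad
\widehat{\mu_1\circ\mu_2}=\hat\mu_2\circ\hat\mu_1,\qquad
\widehat{\rm id}={\rm id}.
\end{equation}

\noindent{\bf (D6)}\quad $\cg^d(\Om):=\ce_M(\Om)/\cn(\Om)$.

Two more notions enter the theorem. The {\em transform} $\phi$ of
$\ti\phi\in\cc_b^\infty(I\times\ti\Om,\ca_0(\R^s))$ under $\mu$ is given by
\begin{equation}\label{transform}
T_xS_\eps\phi(\eps,x)=\mu_*\big(T_{\ti x}S_\eps\ti\phi(\eps,\ti x)\big)
\qquad(x=\mu\ti x)
\end{equation}
whenever the argument of $\mu_*$ is supported in $\ti\Om$. A test object
$\phi$ on a neighborhood of $K$ is {\em of type} $[K,q]$ (written
$[{\rm A}_{\rm l}^\infty]_{K,q}$ in \cite{fo}) if its moments
$m_\bet(\eps,x):=\int\xi^\bet\phi(\eps,x)(\xi)\,d\xi$ satisfy
\[
\sup_{x\in K}|\pa_x^\al m_\bet(\eps,x)|=O(\eps^q)
\qquad(1\le|\bet|\le q,\ \al\in\N_0^s).
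\]
In particular, test objects of order $q$ are of type $[K,q]$.

\bt\label{main} {\rm (\cite[Section 7]{fo})}
Let $\mu:\ti\Om\to\Om$ be a diffeomorphism.
\begin{itemize}
\item[{\bf (T1)}] $\io(\cd'(\Om))$ and $\si(\cc^\infty(\Om))$ lie in
$\ce_M(\Om)$, $(\io-\si)(\cc^\infty(\Om))$ lies in $\cn(\Om)$, and
$\io u\in\cn(\Om)$ only for $u=0$.
\item[{\bf (T2)}] $\ce_M(\Om)$ is a subalgebra of $\ce(\Om)$.
\item[{\bf (T3)}] $\cn(\Om)$ is an ideal of this subalgebra.
\item[{\bf (T4)}] $D_i\,\ce_M(\Om)\subseteq\ce_M(\Om)$ for $i=1,\dots,s$.
\item[{\bf (T5)}] $D_i\,\cn(\Om)\subseteq\cn(\Om)$ for $i=1,\dots,s$.
\item[{\bf (T6)}] If $\overline V\comp\Om$, the transform $\phi$ of any
$\ti\phi\in\cc_b^\infty(I\times\ti\Om,\ca_0(\R^s))$ restricts to a test
object on $V$. If $\ti\phi$ is of type $[\ti K,q]$, then $\phi$ is of type
$[\mu\ti K,\lfloor\frac{q+1}2\rfloor]$.
\item[{\bf (T7)}] $\hat\mu\,\ce_M(\Om)\subseteq\ce_M(\ti\Om)$.
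\item[{\bf (T8)}] $\hat\mu\,\cn(\Om)\subseteq\cn(\ti\Om)$.
\end{itemize}
Consequently $\cg^d(\Om)$ is an associative, commutative differential
algebra with unit $\io(1)$. The map $\io$ embeds $\cd'(\Om)$ linearly into
it, preserving partial derivatives and the product of smooth functions.
Diffeomorphisms induce algebra isomorphisms
$\hat\mu:\cg^d(\Om)\to\cg^d(\ti\Om)$ satisfying {\rm(\ref{functor})}.
\et

\section{Test objects and parameters}\label{tests}

We first note that the domain of a test object is irrelevant.

\blem\label{cut}
Condition {\rm(\ref{test})} is unchanged if $\phi$ runs through
$\cc_b^\infty(I\times\R^s,\ca_q(\R^s))$, or through all test objects of
order $q$ on neighborhoods of $K$.
\et
\pr
Let $\phi$ be a test object of order $q$ with domain $(0,\eps_0]\times V$,
where $K\comp V$. Take $\chi\in\cd((-\eps_0,\eps_0)\times V)$ equal to $1$
near $\{0\}\times K$. Then $\chi\phi+(1-\chi)\rho_0$ belongs to
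$\cc_b^\infty(I\times\R^s,\ca_q(\R^s))$, can be restricted to $I\times\Om$,
and agrees with $\phi$ for $x$ near $K$ and small $\eps$.
\ep

The next lemma is the heart of the proof. Its hypothesis involves $\bet$
only through $|\bet|$, and so does not depend on the number of parameters.

\blem\label{key}
Let $\al\in\N_0^s$, $\bet\in\N_0^d$, and suppose that $R\in\ce(\Om)$ passes
the test $(K,\al+|\bet|e_i,q,\nu)$ for some $i$. Then for every test family
$\Phi$ of order $q$ on a neighborhood of $K$, with parameter $t\in\R^d$, and
every $Q\comp\R^d$,
\[
\sup_{(x,t)\in K\times Q}|\pa_x^\al\pa_t^\bet R[\Phi](\eps,x,t)|=O(\eps^\nu).
\]
\et
\pr
It suffices to prove the estimate along an arbitrary sequence
$z_j=(\eps_j,x^j,t^j)$ with $(x^j,t^j)\in K\times Q$ and $\eps_j$ strictly
decreasing to $0$. We may assume that $R[\Phi]$ is smooth near each $z_j$.
Choose $\theta_j\in\cd((0,2\eps_j))$ with pairwise disjoint supports,
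$0\le\theta_j\le1$ and $\theta_j(\eps_j)=1$. For $\la\in\R^d$ put
\[
b_\la(\eps):=\sum_j\theta_j(\eps)\,(t^j-x^j_i\la),\qquad
\phi_\la(\eps,x):=\Phi(\eps,x,b_\la(\eps)+x_i\la).
\]
Since $b_\la$ is smooth and bounded on $I$, $\phi_\la$ is a test object of
order $q$. We have $R[\phi_\la](\eps,x)=R[\Phi](\eps,x,b_\la(\eps)+x_i\la)$,
and this substitution is affine in $x$. With $k:=\al_i+|\bet|$ it follows
that
\[
\pa_x^{\al+|\bet|e_i}R[\phi_\la](\eps_j,x^j)=
\big((\pa_{x_i}+\la\cdot\pa_t)^k\,\pa_x^{\al-\al_ie_i}R[\Phi]\big)(z_j)
=:P_j(\la).
\]
By hypothesis, $P_j(\la)=O(\eps_j^\nu)$ for each fixed $\la$. Now $P_j$ is a
polynomial of degree at most $k$, so its coefficients are fixed linear
combinations of its values on the finite set $\{0,\dots,k\}^d$. Hence they
are $O(\eps_j^\nu)$ as well. The coefficient of $\la^\bet$ is
$\frac{k!}{\al_i!\,\bet!}\,\pa_x^\al\pa_t^\bet R[\Phi](z_j)$.
\ep

The last lemma serves both for {\bf (T1)} and for {\bf (T6)}.

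\blem\label{taylor}
Let $f\in\cc^\infty(\Om\times\Om)$, $K\comp\Om$, and let $\phi$ be of type
$[K,q]$. Then
\[
g(\eps,x):=\int f(x,x+\eps\xi)\,\phi(\eps,x)(\xi)\,d\xi-f(x,x)
\]
satisfies $\sup_{x\in K}|\pa_x^\al g(\eps,x)|=O(\eps^{q+1})$ for all $\al$.
\et
\pr
For $x$ near $K$ the functions $\phi(\eps,x)$ are supported in a fixed ball.
For $\xi$ in this ball and small $\eps$, Taylor's formula with integral
remainder reads
\[
f(x,x+\eps\xi)=f(x,x)+\sum_{1\le|\bet|\le q}\eps^{|\bet|}c_\bet(x)\xi^\bet
+\eps^{q+1}h(\eps,x,\xi),
\]
where the $c_\bet$ are smooth and $h$ is smooth up to and including
$\eps=0$. Hence
$g=\sum\eps^{|\bet|}c_\bet m_\bet+\eps^{q+1}\int h\phi\,d\xi$, and the
Leibniz rule gives the claim.
\ep

\section{Construction of the algebra}\label{constr}

We now prove {\bf (T1)}--{\bf (T8)}. The concluding assertions of Theorem
\ref{main} then follow by passing to the quotient in {\bf (D1)}, {\bf (D2)}
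and {\bf (D5)}.

\subsection{Embeddings and products}

{\bf Proof of (T1).} Fix $K\comp\Om$ and $\al$. A distribution $u$ has some
finite order $k$ on a compact neighborhood of $K$. For every test object
$\phi$ on $\Om$,
\[
\pa_x^\al\pa_y^\bet\Big(\eps^{-s}\phi(\eps,x)\Big(\frac{y-x}\eps\Big)\Big)
=O(\eps^{-s-|\al|-|\bet|})
\]
uniformly for $x\in K$, $y\in\R^s$. So $\io u$ passes
$(K,\al,0,-s-|\al|-k)$. For smooth $f$ we have $(\si f)[\phi](\eps,x)=f(x)$,
so $\si f$ is moderate too. Moreover,
\[
(\io f-\si f)[\phi](\eps,x)=\int f(x+\eps\xi)\,\phi(\eps,x)(\xi)\,d\xi-f(x),
\]
so $\io f-\si f$ passes $(K,\al,q,q+1)$ for every $q$ by Lemma \ref{taylor}.

If $\io u$ is negligible, it passes $(K,0,q,1)$ for some $q$. Use the
constant test object $\rho_0\in\ca_q(\R^s)$. The mollifications
$x\mapsto\langle u,T_xS_\eps\rho_0\rangle$ tend to $0$ uniformly on $K$, and
they tend to $u$ as distributions on the interior of $K$. Since $K$ is
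arbitrary, $u=0$.
\ep

\noindent{\bf Proof of (T2) and (T3).} The map $R\mapsto R[\phi]$ is linear
and multiplicative. In particular $\ce_M(\Om)$ and $\cn(\Om)$ are linear
spaces. Suppose that $R_1$ passes $(K,\ga,0,-N)$ and $R_2$ passes
$(K,\ga,q,\nu)$ for all $\ga\le\al$. Then $R_1R_2$ passes $(K,\al,q,\nu-N)$
by the Leibniz rule. Take $q=0$ for {\bf (T2)}, and $\nu=n+N$ for
{\bf (T3)}.
\ep

\subsection{Stability under differentiation}

Both {\bf (T4)} and {\bf (T5)} are contained in the following statement.

\bp\label{diff}
If $R\in\ce(\Om)$ passes $(K,\al+e_i,q,\nu)$, then $D_iR$ passes
$(K,\al,q,\nu)$.
\et
\pr
By Lemma \ref{cut} it is enough to consider
$\phi\in\cc_b^\infty(I\times\R^s,\ca_q(\R^s))$. Then
$\Phi(\eps,x,t):=\phi(\eps,x-te_i)$ is a test family of order $q$, and
\[
R[\Phi](\eps,x+te_i,t)=R\big(T_{te_i}T_xS_\eps\phi(\eps,x),x+te_i\big).
\]
Differentiation at $t=0$ gives
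\[
(D_iR)[\phi](\eps,x)=\pa_{x_i}R[\Phi](\eps,x,0)+\pa_tR[\Phi](\eps,x,0).
\]
Apply $\pa_x^\al$ and estimate both terms by Lemma \ref{key}.
\ep

\subsection{Diffeomorphism invariance}

{\bf Proof of (T6).} For $\ti x$ in the compact set
$\ti L:=\mu^{-1}\overline V$, all $\ti\phi(\eps,\ti x)$ are supported in one
ball $\clb_r(0)$. Let $l$ bound $\|D\mu\|$ on a compact neighborhood of
$\ti L$ in $\ti\Om$. Choose $\eps_0\in I$ so small that this neighborhood
contains $\ti L+\clb_{r\eps_0}(0)$ and that $\Om$ contains
$\overline V+\clb_{(lr+1)\eps_0}(0)$.

Let $\eps\le\eps_0$ and $x=\mu\ti x\in\overline V$. Then $\mu$ maps
$\clb_{r\eps}(\ti x)$ into $\clb_{lr\eps}(x)$. So $\phi(\eps,x)$ is defined,
has integral $1$ and is supported in $\clb_{lr}(0)$. For $|\xi|\le lr+1$,
equation (\ref{transform}) says that
\[
\phi(\eps,x)(\xi)=\ti\phi(\eps,\mu^{-1}x)\big(H(\eps,x,\xi)\big)\,
|\det D\mu^{-1}(x+\eps\xi)|,
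\]
where
\[
H(\eps,x,\xi):=\frac{\mu^{-1}(x+\eps\xi)-\mu^{-1}x}{\eps}
=\int_0^1D\mu^{-1}(x+\tau\eps\xi)\,\xi\,d\tau .
\]
The integral and the determinant factor are smooth on a neighborhood of the
compact set $[0,\eps_0]\times\overline V\times\clb_{lr+1}(0)$. By the chain
rule, $\phi(\eps,x)(\xi)$ is smooth on $(0,\eps_0]\times V\times\R^s$ and
each of its $(x,\xi)$-derivatives is bounded. Thus $\phi$ is a test object
on $V$.

Now let $\ti\phi$ be of type $[\ti K,q]$, and let $m_\bet$ ($\bet\ne0$) be
the moments of $\phi$. Integrating (\ref{transform}) against
$y\mapsto(y-x)^\bet$ gives
\[
\eps^{|\bet|}\,m_\bet(\eps,\mu\ti x)=
\int\big(\mu(\ti x+\eps\xi)-\mu\ti x\big)^\bet\,\ti\phi(\eps,\ti x)(\xi)\,d\xi.
\]
Apply Lemma \ref{taylor} to $f(\ti x,\ti y)=(\mu\ti y-\mu\ti x)^\bet$, which
vanishes on the diagonal, and compose with $\mu^{-1}$. This yields
$\pa_x^\al m_\bet=O(\eps^{q+1-|\bet|})$ uniformly on $\mu\ti K$, for all
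$\al$. For $|\bet|\le\lfloor\frac{q+1}2\rfloor$ the exponent is at least
$\lfloor\frac{q+1}2\rfloor$.
\ep

A diffeomorphism thus turns vanishing moments into small ones. The following
proposition, which is the non-trivial half of \cite[7.9]{fo}, shows that
small moments are enough.

\bp\label{avm}
Let $R\in\cn(\Om)$, $K\comp\Om$ and $k,n\in\N$. There is $q\in\N$ such that
$\sup_{x\in K}|\pa_x^\al R[\phi](\eps,x)|=O(\eps^n)$ for all $|\al|\le k$
and all $\phi$ of type $[K,q]$.
\et
\pr
Choose $N$ such that $R$ passes $(K,\al,0,-N)$ for all $|\al|\le k+1$. Then
choose $q\ge n+N$ such that $R$ passes $(K,\al,q,n)$ for all $|\al|\le k$.
Given $\phi$ of type $[K,q]$, we use (\ref{dual}) to make its moments free
parameters:
\[
\Phi(\eps,x,t):=\phi(\eps,x)+
\sum_{1\le|\bet|\le q}\big(t_\bet-m_\bet(\eps,x)\big)\rho_\bet .
\]
Here the complex vectors $t=(t_\bet)$ and $m=(m_\bet)$ are regarded as
points of some $\R^d$, with real coordinates $t^{(a)}$ and $m^{(a)}$. Then
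$\Phi$ is a test family of order $0$, $\Phi(\cdot,\cdot,0)$ is a test object
of order $q$, and $\Phi(\eps,x,m(\eps,x))=\phi(\eps,x)$. For $x$ near $K$
the values of $m$ lie in a fixed closed ball $Q$ around $0$. For these $x$
and small $\eps$ we therefore have
\[
R[\phi](\eps,x)=R[\Phi](\eps,x,0)+\sum_{a=1}^d m^{(a)}(\eps,x)
\int_0^1\big(\pa_{t^{(a)}}R[\Phi]\big)(\eps,x,\tau m(\eps,x))\,d\tau .
\]
Consider $x$-derivatives of order at most $k$, uniformly on $K$. Those of
the first term are $O(\eps^n)$ by the choice of $q$. Those of $m$ are
$O(\eps^q)$. By Lemma \ref{key}, all $(x,t)$-derivatives of $R[\Phi]$ of
order at most $k+1$ are $O(\eps^{-N})$ on $K\times Q$, so by the chain rule
those of the integrals are $O(\eps^{-N})$. Since $q-N\ge n$, the Leibniz
rule finishes the proof.
\ep

\noindent{\bf Proof of (T7) and (T8).} Fix $\ti K\comp\ti\Om$ and $k\in\N$,
and put $K:=\mu\ti K$. Let $\phi$ be the transform of
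$\ti\phi\in\cc_b^\infty(I\times\ti\Om,\ca_0(\R^s))$. By {\bf (T6)} it is a
test object on a neighborhood of $K$, and by (\ref{transform})
\[
(\hat\mu R)[\ti\phi](\eps,\ti x)=R[\phi](\eps,\mu\ti x).
\]
Hence a bound $O(\eps^\nu)$ on $K$ for the $x$-derivatives of $R[\phi]$ up
to order $k$ implies the same bound on $\ti K$ for those of
$(\hat\mu R)[\ti\phi]$.

If $R$ is moderate, Lemma \ref{cut} provides such a bound with $\nu=-N$
independent of $\ti\phi$. This proves {\bf (T7)}. If $R$ is negligible and
$n$ is given, take $q$ from Proposition \ref{avm}. Whenever $\ti\phi$ has
order $2q$, its transform is of type $[K,q]$ by {\bf (T6)}, so the bound
holds with $\nu=n$. Together with {\bf (T7)} this proves {\bf (T8)}.
\ep

The proof of Theorem \ref{main} is complete.

\section{Sheaf properties}\label{sheaves}

For $\Om'\subseteq\Om$, an element of $\ce(\Om)$ is restricted to $\Om'$ by
restricting it to $\ca_0(\Om')\times\Om'$. This commutes with products and
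with the $D_i$. The gluing formula below is the one of \cite{JEL} and
\cite{fo}.

\bt {\rm (\cite[8.1]{fo})}
The differential algebras $\cg^d(\Om)$ form a fine sheaf.
\et
\pr
By Lemma \ref{cut} we may use test objects on $\R^s$ for all open sets at
once. For small $\eps$, the values of $R[\phi]$ near $K$ involve only the
restriction of $R$ to a given neighborhood of $K$. If $\Om=\bigcup_a\Om_a$
is an open cover, each $K\comp\Om$ is a finite union of compact subsets of
the $\Om_a$. So $R$ is moderate, or negligible, if and only if all
$R|_{\Om_a}$ are. Hence restriction is defined on $\cg^d$, and an element of
$\cg^d(\Om)$ is determined by its restrictions to the $\Om_a$.

Let $R_a\in\ce_M(\Om_a)$ have negligible differences on the overlaps. Take a
locally finite smooth partition of unity $(\chi_j)$ on $\Om$ with
$\supp\chi_j\comp\Om_{a(j)}$. Choose $\zeta_j\in\cd(\Om_{a(j)})$ equal to
$1$ near $\supp\chi_j$, and $\psi_j\in\ca_0(\Om_{a(j)})$. The maps
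$\pi_j\om:=\zeta_j\om+(1-\int\zeta_j\om)\psi_j$ from $\ca_0(\Om)$ to
$\ca_0(\Om_{a(j)})$ are continuous and affine, so
\[
R(\om,x):=\sum_j\chi_j(x)\,R_{a(j)}(\pi_j\om,x)
\]
belongs to $\ce(\Om)$. We have $\pi_j\om=\om$ if $\zeta_j=1$ on $\supp\om$.
Near a given compact set and for small $\eps$, $R[\phi]$ is therefore the
finite sum $\sum_j\chi_jR_{a(j)}[\phi]$. Thus $R$ is moderate. Near
$K\comp\Om_a$ we get $(R-R_a)[\phi]=\sum_j\chi_j\,(R_{a(j)}-R_a)[\phi]$.
Testing $R_{a(j)}-R_a$ on $K\cap\supp\chi_j$ shows that $R|_{\Om_a}-R_a$ is
negligible. So $\cg^d$ is a sheaf. It is fine because $\si$ makes it a sheaf
of $\cc^\infty$-modules.
\ep

\end{document}
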